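\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gk}{\gamma^{\langle k\rangle}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\begin{frontmatter}

\title{On the number of Dejean words over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the growth rate of Dejean words over a $k$-letter alphabet has a
limit as $k\to\infty$, as conjectured by Shur and Gorbunova. The limit is the
growth rate of an explicit two-dimensional language, and it lies between $1.178$
and $1.246$. The lower bounds previously known for large alphabets tend to~$1$.
The proof requires no computer calculations.
\end{abstract}

\end{frontmatter}

\section{Introduction}

We write $w[i]$ for the $i$-th letter of a word~$w$. A {\it period} of $w$ is a
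positive integer $p$ such that $w[i]=w[i+p]$ whenever both letters exist. The
{\it exponent} of a finite word is its length divided by its least period. A word
over $k\ge5$ letters is a {\it Dejean word} if none of its factors has exponent
greater than $k/(k-1)$. Equivalently, no factor of length $m$ recurs at a distance
less than $m(k-1)$. Let $S^{\langle k\rangle}(n)$ be the number of Dejean words of
length~$n$, and let $\gk=\lim_{n\to\infty}S^{\langle k\rangle}(n)^{1/n}$ be their
{\it growth rate}.

Dejean~\cite{Dej} conjectured that infinite words of this kind exist for all
$k\ge5$. Carpi~\cite{Carpi} proved this for $k\ge33$, and the last cases were
settled in~\cite{CR,Rao}. Ochem~\cite{Ochem} conjectured that $\gk>1$. Kolpakov
and Rao~\cite{KR} confirmed this for $5\le k\le10$ and computed these six growth
rates to within $0.005$. Exponential growth was later proved for odd $k\le101$ by
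Tunev and Shur~\cite{TS} (see also~\cite{Tunev}), and for all $k\ge27$ by Currie,
Mol and Rampersad~\cite{CMR}. The bound obtained in~\cite{CMR} for $k\ge33$ is
$$\gk\ge 2^{1/(4(k-1)(\lfloor k/2\rfloor+1))},$$
and it tends to~$1$.

Much more is expected. Shur and Gorbunova~\cite{SG} conjectured that $\gk$
converges to a constant, which they estimated numerically as $1.242$.
In~\cite{GS} they proved convergence for the larger regular languages in which
the prohibition is imposed only for $m\le3$. For Dejean words themselves we know
of no earlier lower bound that stays away from~$1$.

In this paper we prove that $\gk$ converges and that its limit $\alpha$ satisfies
$1.178<\alpha<1.246$ (Theorem~\ref{main}). We use the cylindric representation
of~\cite{SG}, which is based on the encoding of Pansiot~\cite{Pans}. It turns a
Dejean word into a piece of a plane array that avoids certain patterns
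independent of~$k$, and this gives the upper bound. The main work is the converse.
We show that {\it any} strip of such an array can be closed up into a Dejean word
by adding a margin of negligible width.

\section{Estimation for the number of Dejean words}

\subsection{General}

A {\it configuration} is a sequence $(W_x)_{x\in\mathbb Z}$ of two-sided infinite
words over $\{L,R,I\}$ such that
\begin{equation}
W_x[\tau]=R\iff W_{x+1}[\tau]=L.
\label{RL}
\end{equation}
We call $x$ the {\it position} and $\tau$ the {\it time}. The letters with a given
$\tau$ form a {\it row}. At each time every position is occupied by one
{\it strand}. Between the times $\tau$ and $\tau+1$ the strand at $x$ moves one
step left, moves one step right, or waits, according as $W_x[\tau]$ is $L$, $R$
or~$I$. If $W_x[\tau]=R$, two strands {\it cross} in {\it column}~$x$.

A {\it window} of height $t$ consists of the rows $s,\dots,s+t-1$. It {\it fixes}
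$x$ if the same strand is at $x$ at the times $s$ and $s+t$. A {\it repetition}
of height $t\ge1$ is a window of height $t$ together with a {\it block} $[a,b]$,
$b=a+t$, of $t+1$ positions fixed by it. A configuration is {\it $T$-valid} if it
has no repetition of height at most $T$, and {\it valid} if it has none at all.

Let $P(n,m)$ be the number of arrays of $n$ positions and $m$ rows that occur in
valid configurations. This function is submultiplicative in each variable, so we
can define
\begin{equation}
\alpha=\lim_{n\to\infty}P(n,n)^{1/n^2}=\inf_{n,m}P(n,m)^{1/nm}.
\label{alpha}
\end{equation}

We call $2$-valid configurations {\it admissible}. Two consecutive rows fix $x$
exactly when they have the same letter at~$x$. Hence a configuration is admissible
if and only if $I$ is never next to $I$, in a row or in a word, and a factor $LL$
of $W_x$ is never next to a factor $RR$ of $W_{x+1}$. These are the constraints
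studied in~\cite{GS}. We shall read them from left to right. They say that $W_x$
avoids $II$ and that $W_{x+1}$ is a {\it successor} of $W_x$, that is, it is
obtained by the rule
\begin{equation}
R\to L,\qquad I\to R,\qquad
\text{each run of $L$'s}\to\text{an alternating word in $R$ and $I$}.
\label{succ}
\end{equation}
Runs are always maximal, and a letter is {\it isolated} if it forms a run of
length one. A successor again avoids $II$.

A {\it segment} of a word is a maximal nonempty factor without~$R$. The factor of
the successor at the same times is its {\it image}. A strand that has moved right
and next moves left makes a {\it left turn}. Left turns at $x$ correspond to the
factors $LL$ and $LIL$ of $W_x$. Similarly, {\it right turns} correspond to $RR$
and $RIR$.

\begin{lemma}\label{basic}
Consider a repetition of height $t$ with block $[a,b]$ in an admissible
configuration.
\begin{enumerate}
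\item[(a)] For $a-1\le y\le b$, the same strands occupy the positions $\le y$ at
both ends of the window. Each strand of the block crosses every other strand an
even number of times in the window.
\item[(b)] If the strand at $y\in[a-1,b]$ moves right in the first row, then it
makes a left turn in the window at a position in $(y,y+t/2]$. Among any three
consecutive strands one moves right. In particular, the window has a left turn at
a position in $[a,b+1-t/2]$.
\item[(c)] The window has a left turn at a position in $[b,b+t]$ and a right turn
at a position in $[a-t,a]$.
\item[(d)] $t\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
No strand can cross all $t+1$ strands of the block in $t$ rows. So every other
strand ends on the side of the block where it started, which gives~(a). The strand
in (b) must come back to a position $\le y$. Three consecutive letters of a row
include an $R$, by~(\ref{RL}) and the absence of $II$. This proves~(b).

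For (c), take the first crossing of the strand starting at $b$. It exists because
$t\ge2$. By (a) the two strands cross again, so the one that moved right makes a
left turn, at a position in $[b,b+t]$. The other statement is symmetric.

Part (d) is the absence of 4- and 5-repetitions proved in~\cite{SG}. We include a
proof. Let $t\in\{3,4\}$, and consider two successive crossings of a strand of the
block with the same strand. They cannot be separated by one row, as both strands
would have to wait side by side. If they were separated by two rows, these rows
would fix both strands, giving $II$, or $LL$ next to $RR$. So the crossings come in
pairs in consecutive rows. At each position of the block the window therefore
contains one of the words
$$ILL,\ LLI,\ IRR,\ RRI,\qquad LLLL,\ RRRR,\ LLRR,\ RRLL,\ ILLI,\ IRRI.$$
The only steps~(\ref{succ}) within this list are $ILL\to RRI$, $LLI\to IRR$ and
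$RRRR\to LLLL$. Hence the block cannot have even three positions.
\end{proof}

\subsection{Upper bound for $\gk$}

\begin{proposition}\label{upper}
$\limsup_{k\to\infty}\gk\le\alpha$.
\end{proposition}

\begin{proof}
Let $w$ be a Dejean word. As observed by Pansiot~\cite{Pans}, each letter $w[i]$,
apart from the last $k+1$, next occurs at distance $k-1$, $k$ or $k+1$. Put
$c_i=L$, $I$ or $R$ accordingly. The word $c$ avoids $LL$ and $RR$, since two
consecutive letters of $w$ cannot recur at a distance less than $2(k-1)$. Distinct
occurrences have distinct next occurrences, so $c_i=R$ if and only if $c_{i+1}=L$.
Thus the array $W_x[\tau]=c_{x+k\tau}$ satisfies~(\ref{RL}) where it is defined,
and $w[x+k\tau]$ is constant along strands. A repetition of height $t$ gives $t+1$
letters recurring at distance $kt$, which is impossible for $t<k-1$.

Fix $n$. By compactness there is $n'$ with the following property: if a square
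array of side $n+2n'$ satisfies~(\ref{RL}) and contains no repetition, then its
central square of side $n$ occurs in a valid configuration. Let $k>n+2n'+2$, and
cover the positions $1,\dots,k$ by squares of side~$n$. Apart from a bounded number
of initial and final rows, each square can be filled in at most $P(n,n)$ ways.
Since $w$ is determined by $c$ and a bounded prefix, we get
$(\gk)^k\le P(n,n)^{\lceil k/n\rceil/n}$. Now let $k\to\infty$ and then
$n\to\infty$.
\end{proof}

\subsection{The standard successor}

Let $G(W)$ be the successor of $W$ obtained by the following choices. The image of
a run of $L$'s begins with $I$ if the run is preceded by~$I$. Failing this, it ends
with $I$ if the run is followed by~$I$. Failing this, it begins with $R$ (the
choice is arbitrary if the run has no beginning).

Call a factor $IL^{2j}I$, $j\ge1$, {\it bad}. Its image is $(RI)^jRR$. The
definition gives the following facts.
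\begin{enumerate}
\item[(G1)] $G(W)$ avoids $LIL$ and $RRR$. It contains $RR$ only at the ends of
images of bad factors. Each run of $L$'s in $G(W)$ that has an end is followed by
$R$ or $IR$, and this $R$ is isolated.
\item[(G2)] Suppose that $V_{x+1}=G(V_x)$ for all $x\ge y$. Then a strand that is
at $y+1$ when a run of $R$'s of $V_y$ ends never moves left again.
\end{enumerate}
For (G2), note that by (G1) the strand leaves $y+1$ through an isolated $R$, and
use induction.

The next two lemmas involve only letters near the strands considered. We shall
also apply them when their hypotheses hold only there.

\begin{lemma}\label{rightend}
Let $(V_x)$ be admissible, with $V_{x+1}=G(V_x)$ for $x\ge b-1$. Suppose that
$V_{b-1}$ avoids $RRR$ and that each of its bad factors is followed by an
isolated~$R$. Then no repetition has a block with right end~$b$.
\end{lemma}

\begin{proof}
Suppose there is such a repetition, and let $y\in\{b-1,b\}$. We claim that all runs
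of $R$'s in the part of $V_y$ inside the window have even length. An even run does
not change the set of strands at positions $\le y$. The first odd run takes one of
these strands to $y+1$, and by (G2) it does not return within the window. This
contradicts Lemma~\ref{basic}(a).

So in the part of $V_b$ inside the window, all runs of $L$'s and of $R$'s are even.
By the hypothesis, every $RR$ in $V_b$ is preceded by an isolated $R$ and an $I$,
and is followed by an isolated~$L$. So if this part contains an $R$, it is a factor
of $IRR$. Otherwise it is a factor of $ILLI$. In both cases $t\le4$, contrary to
Lemma~\ref{basic}(d).
\end{proof}

By (G1), the hypothesis on $V_{b-1}$ holds whenever $V_{b-1}$ is itself of the form
$G(W)$.

A word is {\it plain} if it avoids $II$, $LL$, $RR$ and $LIL$. It has no left
turns, and any four consecutive letters of it include an~$R$. The map $G$ takes
plain words to plain words, acting on segments by
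\begin{equation}
L\to R,\quad IL\to RI,\quad LI\to IR,\quad ILI\to RIR,\quad I\to R.
\label{plain}
\end{equation}
For a strand moving left, let $\sigma_x$ be the segment of $V_x$ just before the
letter $R$ by which the strand arrives at~$x$.

\begin{lemma}\label{plainlemma}
Consider a region in which each $V_x$ equals $G(V_{x-1})$ with $V_{x-1}$ plain.
\begin{enumerate}
\item[(a)] For a strand moving left, $\sigma_x\in\{I,ILI\}$ for at most two values
of~$x$.
\item[(b)] If two strands cross a column leftwards one after the other, at most one
of them later turns right in the region.
\item[(c)] If the region includes the positions $x-d,\dots,x$, then the times of two
right turns at $x$ differ by more than $2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{plain}), if $\sigma_x\in\{L,IL,I\}$ then $\sigma_{x+1}\in\{L,IL\}$. If
$\sigma_x=LI$ then $\sigma_{x+1}\in\{LI,ILI\}$. If $\sigma_x=ILI$ then
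$\sigma_{x+1}=I$. This proves~(a).

(b) Suppose that the first strand turns right at $x$, in a factor $RIR$. Let $v$ be
the strand arriving by the second $R$ of this factor. For $v$ we have $\sigma_x=I$,
and so $\sigma_{x'}\in\{L,IL\}$ for $x'>x$. Thus the strand preceding $v$ does not
turn at any $x'>x$, and $v$ is the second of our two strands. Every $RIR$ is
preceded by~$L$. If $v$ turned right at some $x''\le x$, we would have
$\sigma_{x''}\in\{L,IL\}$ and hence $\sigma_x\ne I$, a contradiction.

(c) Let $V_x$ have factors $RIR$ centred at $\tau<\tau'$. By~(\ref{plain}), for
$1\le i\le d$ the word $V_{x-i}$ has $LIR$ centred at $\tau+i$ and $RIL$ centred at
$\tau'-i$. This is impossible for $i=\lfloor(\tau'-\tau)/2\rfloor$.
\end{proof}

\subsection{Removing left turns}

We first show that a configuration can be cut at any position and continued so
that the strands leaving to the right never return.

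\begin{proposition}\label{heal}
Every $T$-valid configuration $C=(W_x)$, $T\ge2$, agrees at the positions $x\le0$
with a $T$-valid configuration $C^*=(V_x)$ in which $V_{x+1}=G(V_x)$ for $x\ge2$
and $V_x$ is plain for $x\ge6$.
\end{proposition}

\begin{proof}
Obtain $V_1$ from $W_1$ by replacing each $LIL$ by $LRL$. This is still a successor
of $W_0$. Call the inserted letters $R$, and their images $L$ in $V_2$, {\it new}.
Each segment of $V_1$ contains at most one run of $L$'s. We choose its image in
$V_2$ as follows.
\begin{enumerate}
\item[1)] If its length is odd or infinite, take an alternating word with $R$ at
every end.
\item[2)] If its length is even and it is adjacent to a new $R$, take an
alternating word with $I$ next to a new letter.
\item[3)] Otherwise it is also a segment of $W_1$, and we keep its image from
$W_2$.
\end{enumerate}
These choices agree with~(\ref{succ}). Call the images in 1) and 2)
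{\it modified}. An image in 3) either is alternating, or begins and ends with $R$
and contains a single $RR$. Hence $V_2$ avoids $LIL$ and $RRR$, and in each of its
factors $LIR$ the $R$ is isolated.

Put $V_{x+1}=G(V_x)$ for $x\ge2$. In $V_3$ and $V_4$ each $RR$ is preceded by $I$,
so $V_4$ and $V_5$ have no bad factors. Therefore $V_5$ and $V_6$ avoid $RR$, and
$V_6$ is plain.

Consider a repetition in $C^*$ with block $[a,b]$. We show that it is also a
repetition in~$C$. By Lemma~\ref{rightend} we have $b\le2$. By (G2), a strand of
the block can visit position 3 only between the two letters of a factor $RR$ of
$V_2$. So it suffices to show that the strands of the block use no changed letter
of $V_1$ or~$V_2$.

Let $b=2$. As in the proof of Lemma~\ref{rightend}, the window contains no isolated
$R$ of $V_2$. A factor of $V_2$ without an isolated $R$ that contains a new $L$ or
meets a modified image is a factor of $ILI$. Since $t\ge5$, the window contains no
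changed letter of $V_1$ or~$V_2$.

Let $b\le1$. A strand that arrives at position 2 just before a modified image
leaves through an isolated $R$ and never returns, so it does not belong to the
block. Each new $L$ lies between two modified images. Hence the strands of the
block use neither new letters nor modified images.
\end{proof}

\subsection{Building a wall}

In a word over a finite alphabet the departing strands have to come back. The next
proposition sends them back, within a narrow margin, without creating repetitions.

\begin{proposition}\label{wall}
Let $0<\delta<1/10$, let $T$ be sufficiently large, and put
$D=\lfloor\delta T\rfloor$ and $B=2D+20$. For every $T$-valid configuration $C$ and
every $\pi\in\{0,1\}$ there is a $T$-valid configuration $C'=(V_x)$ with the
following properties.
\begin{enumerate}
\item[(i)] $C'$ agrees with $C$ at the positions $x\le0$.
\item[(ii)] $V_B$ alternates $L$ and $I$, $V_{B+1}$ alternates $R$ and $I$, and the
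subsequent words alternate $L$ and $R$. For $x>B$ we have $V_x[\tau]=R$ exactly
when $x+\tau\equiv\pi\pmod 2$.
\item[(iii)] In every window of height $t$, $B\le t\le T$, some strand stays in
$[0,B]$ and does not end where it started.
\end{enumerate}
\end{proposition}

By (ii) no strand crosses column $B$, which we call a {\it wall}.

\begin{proof}
Put $X=D$, $Z=2D$ and $K=\lfloor T^{1/5}\rfloor$. Constants in $O(\cdot)$ may depend
on~$\delta$. Let $r_0$ be a multiple of $K^2$. We shall obtain $T$-validity and
(iii) for the windows starting at times $s\ge r_0$. The proposition then follows by
compactness as $r_0\to-\infty$.

At the positions $x\le X$, let $C'$ agree with the configuration $C^*$ of
Proposition~\ref{heal}. For $X<x\le Z$, let $V_x=G(V_{x-1})$ apart from some
changes, called flips, which are described below. The word $V_Z$ will be plain.

\step{Step 1: the positions beyond $Z$}
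Call $\tau$ {\it proper} for $x$ if $x+\tau\equiv\pi+1\pmod2$. For $Z<x<B$, a letter
$L$ of $V_{x-1}$ becomes $R$ at times proper for $x$, and $I$ at other times. The
letters $I$ of $V_{Z+1}$ stand at times proper for $Z+2$, so $V_{Z+2}$ has $R$ only
at proper times. Consequently $V_{Z+3}$ has $R$ at all proper times, and
$V_{Z+4},\dots,V_{B-1}$ alternate $L$ and~$R$. In forming $V_B$ and $V_{B+1}$ we
replace every $L$ by $I$, and afterwards we use~$G$. Then (ii) holds, and beyond
$Z$ left turns occur only at $Z+1$, $Z+2$ and~$B$.

\step{Step 2: flips}
A {\it flip} at position $x$ replaces the image $R$, $RI$ or $IR$ of a segment $L$,
$IL$ or $LI$ of $V_{x-1}$ by $I$, $RR$ or $RR$, respectively. It changes one letter
$V_x[\tau]$. The strand that arrives at $x$ just before this image now leaves to
the left just after it.

Our flips will form {\it clusters}. The flips of a cluster have a common position
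$x$, the word $V_{x-1}$ is plain near them, and different clusters are at least
$1000$ apart in position or in time. Near a cluster, $V_x$ avoids $LL$ and $RRR$.
By (G1), $V_{x+1}$ avoids $RR$, $V_{x+2}$ avoids $LL$, $V_{x+3}$ has neither $RR$
nor bad factors, and $V_{x+4}$ is plain. Thus between $X$ and $Z$:
\begin{itemize}
\item runs have length at most 2, and the words are plain except within distance 4
of flips;
\item each flip causes at most two left turns, at positions in $[x,x+3]$, and there
are no other left turns.
\end{itemize}
A run $RR$ exchanges two strands twice. In Steps 3 and 5 we regard both strands as
waiting during such a run. With this convention, (G1) shows that between $X$ and
$Z$ a strand moving right can reverse its direction only at a flip.

Since runs are short, $V_{x+1}[\tau]$ depends only on
$V_x[\tau-2],\dots,V_x[\tau+1]$. Hence adding a flip at $(x,\tau)$ affects only the
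letters $V_{x'}[\tau']$ with
\begin{equation}
x'\ge x,\qquad x'+\tau'\ge x+\tau,\qquad \tau'\le\tau+2(x'-x).
\label{cone}
\end{equation}

\step{Step 3: gates and rays}
A {\it gate} is a time $r$ with $V_X[r]=R$. At a gate one strand {\it exits} from
$X$ to $X+1$, and another one {\it enters} from $X+1$ to~$X$. We name the strands by
their positions at time $r_0-10D$; no flip will affect this time. We treat the gates
$r\ge r_0$ in increasing order and make one flip for each. The strand reversed by
this flip will go directly to its gate.

Suppose that the gates before $r$ have been treated. Trace backwards the strand
that now enters at~$r$. It was not reversed at a flip on its way, since such strands
go to earlier gates. So it comes from $Z$ by left moves and waits, in at most $4D$
steps. We call this path the {\it ray} of~$r$. It crosses one strand in each column,
and all these strands are different.

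Suppose that $V_{x-1}$ is plain near the ray and that $\sigma_{x-1}\in\{L,IL,LI\}$
for the ray. Then we may flip this segment, at $(x,\tau)$ say. The strand that
crossed the ray in column $x$ now follows the ray and enters at~$r$. We claim that
{\it this changes neither the earlier path of this strand, nor the path of any
strand up to its entry at a gate $r'<r$}.

The sum of position and time never decreases along a strand, so the first statement
follows from~(\ref{cone}). For the second, let $\tau''$ be the last time before $r'$
at which the strand in question leaves $x$ to the left; if there is none, the
statement is clear. This strand cannot overtake the ray, and the first $L$ of $V_x$
after time $\tau$ belongs to the ray. Hence $\tau''<\tau$, and~(\ref{cone}) applies
again. The same inequality shows that the segments flipped earlier are unchanged. So
the name of the strand entering at a treated gate never changes afterwards.

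\step{Step 4: forbidden pairs}
Consider the triples $(s,t,y)$ with $t\le T$ and $X-T\le y<X$ such that, in $C^*$,
the window of height $t$ starting at $s$ fixes all positions in $[y-D/4,y-1]$ but
does not fix~$y$. Let $p$ be the first time in this window at which the strand of
$C^*$ starting at $y$ exits. Let $r$ be the last time in the window at which the
strand of $C^*$ ending at $y$ enters. If both exist and $p<r$, put $p$ into a set
$F(r)$.

There are only $O(1)$ such triples for each~$s$. Indeed, divide $\mathbb Z$ into
intervals of length $d=\lfloor D/10\rfloor$. For each triple, $[y-D/4,y-1]$ contains
one of $O(1)$ of these intervals. This interval, together with $s$ and $t$,
determines~$y$. If the heights $t<t'$ both fix the same interval, then so does the
window between the times $s+t$ and $s+t'$. As $C^*$ is $T$-valid, $t'-t\ge d$. So
there are $O(1)$ heights for each interval. It follows that
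\begin{equation}
\textstyle\sum|F(r)|=O(T)\quad\text{over any time interval of length }2T.
\label{few}
\end{equation}

We shall ensure the following condition.
\begin{enumerate}
\item[$(*)$] The strand entering at $r$ is not one that exited at a time $p\ge r_0$
with $p\in F(r)$.
\end{enumerate}

\step{Step 5: choice of the flips}
Divide time into {\it stages} $[nK^2,(n+1)K^2)$. A stage is {\it good} if, during
it, $C^*$ has no right turn at the positions in $[X-K^2,X+K]$. By
Lemma~\ref{plainlemma}(c), each of these positions has $O(1)$ right turns in time
$T$. So any $T$ consecutive times meet only $O(K^2)$ stages that are not good. A
gate is {\it inner} if it is at least $10K$ away from both ends of its stage.

Most inner gates of a good stage will receive a {\it near} flip, at a position in
$(X,X+K]$ common to the whole stage. All other gates will receive {\it far} flips,
at positions in $[X+D/4,X+3D/4]$.

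Consider the beginning of a good stage. A strand that exits during the stage cannot
have entered during it, as it would have had to turn right. So the names of all
strands exiting before the end of the stage are already determined. Let $r$ be an
inner gate and let $X<x\le X+K$. By~(\ref{cone}), earlier flips do not affect the
positions $\le X+K$ at the times from $r-5K$ on. There we may therefore read the ray
of $r$ from $C^*$. Since there are no right turns, the ray can be flipped at $x$,
and the strand that it crosses in column $x$ has come directly from an exit in
$[r-5K,r)$. Different values of $x$ give different strands. Hence at most $|F(r)|$
values of $x$ violate $(*)$ for~$r$.

Choose an $x$ that violates $(*)$ for at most $\sum|F(r)|/K$ inner gates, the sum
being taken over the stage. Each of the other inner gates receives its flip at~$x$.
These flips do not alter $V_{x-1}$, and they form one cluster. Clusters of different
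stages are more than $17K$ apart in time. By~(\ref{few}), among any $T$ consecutive
times the number of gates left for far flips is
\begin{equation}
O(K^4)+O(T/K)=O(T^{4/5}).
\label{far}
\end{equation}

Let $r$ be such a gate. Call a strand {\it recent} if it exited at a time in
$[\max(r_0,r-T),r)$. All but $O(K)$ of the near flips for gates in this interval send
back a strand that has just exited in this interval. By~(\ref{far}), only
$O(T^{4/5})$ exits remain. So only $O(T^{4/5})$ recent strands cross the ray of $r$
in $[X+D/4,X+3D/4]$. We exclude from this range
\begin{itemize}
\item the columns in which the ray crosses a recent strand;
\item the positions within $1000$ of that of a far flip made for a gate in
$[r-10D,r)$;
\item the remaining positions $x$ with $\sigma_{x-1}\in\{I,ILI\}$.
\end{itemize}
By~(\ref{far}) and Lemma~\ref{plainlemma}(a), this excludes $O(T^{4/5})$ of about
$D/2$ positions. We make the flip at any other position. The strand entering at $r$
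is then not recent, so $(*)$ holds. Two far flips differ by at least $1000$ in
position or by at least $5D$ in time, and each of them is a cluster by itself. This
completes the construction.

\step{Step 6: property (iii)}
Consider a window from $s\ge r_0$ to $e=s+t$, where $K^2\le t\le T$. The interval
$[e-K^2,e)$ contains two consecutive gates that are not inner. By
Lemma~\ref{plainlemma}(b), one of the two strands entering there does not turn right
before time~$e$. So at time $e$ it is in $[X-K^2,X]$. It was not recent at its gate,
so from time $s$ until its entry it stayed in $(X,B]$. This proves (iii). It also
shows that no block of a repetition of height at most $T$ contains $[X-K^2,X]$.

\step{Step 7: absence of repetitions}
Suppose that $C'$ has a repetition of height $t\le T$ with block $[a,b]$, starting at
$s\ge r_0$. By Lemma~\ref{basic} we have $t\ge5$ and $b\le B$. By Step~6, either
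$b<X$ or $a>X-K^2$.

\medskip\noindent{\it Case 1: $b<X$.}
The strands starting in $[a,a+t/2]$ have no time to exit and return, so these
positions are fixed in $C^*$ too. As $C^*$ is $T$-valid, the block has a first
position $y$ that is not fixed in $C^*$. The strand of $C'$ starting at $y$ must exit
and return, whence $y+t/2>X$. There are no left turns in $[6,X]$, so $a\le5$ by
Lemma~\ref{basic}(b). Therefore $5+3t/2>X$, and so $t\ge D/2+4$. Thus $(s,t,y)$ is
one of the triples of Step~4. Our strand first exits at the corresponding time $p$
and last enters at the corresponding time $r$, contrary to~$(*)$.

\medskip\noindent{\it Case 2: $a>X-K^2$ and $t\ge K^3$.}
Here $t<2D$. At least $t/24-1$ strands starting in $[a+t/8,a+t/4]$ move right in the
first row. By Lemma~\ref{basic}(b), they all turn left in an interval of length less
than $t$ contained in $(X+K+3,Z]$. In the window this interval has at most
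$2(t/1000+2)$ left turns, which is too few.

\medskip\noindent{\it Case 3: $a>X-K^2$ and $t<K^3$.}
By Lemma~\ref{basic}(c) there is a left turn in $[b,b+t]$. Since $K^3=o(D)$, all left
turns near the block come from just one of three sources: far flips, near flips, or
the positions beyond~$Z$.

For far flips, Lemma~\ref{basic}(b) gives
$\lfloor(t+1)/3\rfloor\le2(1+(3t/2+4)/1000)$, so $t\le7$. For near flips it gives
$X+1\le b+1-t/2$, where $b\le X+K+3$, so $t\le2K+6$. In both cases only one cluster
lies near the repetition, at position $x$ say. Lemma~\ref{rightend} gives $b\le x$.
But Lemma~\ref{basic}(b) requires a left turn at a position less than $b$, and there
is none.

In the last case, shift the positions so that $Z=0$. The left turns are then at $1$,
$2$ and $20$, and $b\le20$. If $b\le2$, Lemma~\ref{basic}(b) gives $1\le3-t/2$, that
is, $t\le4$. So $b\ge3$, and the same lemma gives $a\le2$. If $b=3$, then $t\ge17$ by
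Lemma~\ref{basic}(c). If $b\ge4$, a strand starting at $2$, $3$ or $4$ moves right
and must reach $20$, so $t\ge32$. In both cases $a\le-12$.

Consider the first two strands that cross column $-10$ leftwards in the window. They
do so in the first eight rows. They started to the right of this column, since the
nearest left turn is too far away. By Lemma~\ref{basic}(a) both must turn right,
which contradicts Lemma~\ref{plainlemma}(b).
\end{proof}

\subsection{Getting a lower bound for $\gk$}

\begin{proposition}\label{lower}
$\liminf_{k\to\infty}\gk\ge\alpha$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$ and let $k$ be large. Put $J=10^4$ and $T=10Jk$, and take $B$
from Proposition~\ref{wall}. Put $M=100B$ and $N=k-M-2B-1$. Then $N/k$ is as close to
$1$ as we wish if $\delta$ is small enough.

Take any valid configuration. Apply Proposition~\ref{wall} to the right of position
$N$, and then its mirror image to the left of position~$0$. We get a $T$-valid
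configuration that agrees with the original one on $[0,N]$ and has walls at both ends
of $[-B,N+B]$. We call this interval the {\it body}.

Define a configuration $U$ by these words on the body and by the rule
$U_{x+k}[\tau]=U_x[\tau+1]$. Between consecutive copies of the body there is a
{\it gap} of $M$ positions. We fill it as in Proposition~\ref{wall}(ii) and its mirror
image. Its first word alternates $R$ and $I$, its last word alternates $L$ and $I$,
and the others alternate $L$ and~$R$. The two parities $\pi$ can be chosen to match.

Next we mark the gap that follows the body, and its copies accordingly. By Carpi's
theorem~\cite{Carpi} there is an infinite Dejean word $u_0u_1\cdots$ over $2k$
letters. For each $i\ge0$, replace two factors $RLRL$ of row $iJ$ by $IRLI$. We place
these two {\it marks} in the middle third of the gap, at least $M/5$ apart, so that
their positions encode $u_i$. This is possible because $M$ is of order~$k$. The
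configuration remains admissible. A mark at the positions $y,\dots,y+3$ creates three
left turns, at $y$ and $y+2$, and three right turns, at $y+1$ and $y+3$.

\step{$U$ is $T$-valid}
Suppose that there is a repetition of height $t\le T$. Its block does not lie in a
copy of the body, so it meets a gap. We number the positions of this gap
$1,\dots,M$. By Proposition~\ref{wall}(iii), the block lies in $[1-B,M+B]$, so
$t\le102B$. In the gap, left turns occur only at $M$ and at the marks. The marks give
at most $6(t/J+2)$ left turns in the window.

Suppose that $a\le0$. If $b\le B$, then $t\le2B$ and there is no left turn in
$[b,b+t]$, contrary to Lemma~\ref{basic}(c). If $b>B$, then at least $B/3-1$ strands
starting in $[1,B]$ move right and must turn at marks, which have too few left turns.
The case $b>M$ is symmetric.

So the block lies in the gap. Applying Lemma~\ref{basic}(b) to the strands starting
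in $[a,a+t/4]$, we get $t/12-1\le6(t/J+2)$, and so $t<200$. Then only one mark or one
end of the gap is near the repetition. At an end of the gap, one of the two turns
required by Lemma~\ref{basic}(c) is missing. At a mark, that lemma gives $y+1\le a$
and $b\le y+2$, which is impossible.

\step{Reading off a word}
The body and the following gap carry $k$ strands, which we use as letters. Let $w$ be
the infinite word obtained by listing them from left to right at the times
$0,1,2,\ldots$ We claim that $w$ is a Dejean word. Suppose that a factor of length
$m$ recurs at a distance $p<m(k-1)$.

We first show that $k$ divides~$p$. The letters of the body and those of the gap
occupy two complementary intervals of residues modulo~$k$. So the assertion is clear
if the factor contains letters of both kinds. Otherwise each of its two occurrences
lies within one listing. Then $p=kt+d$, where the $m$ strands are displaced by $d$ in
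$t$ steps. If $d\ne0$, some strand has crossed all of them, so $t\ge m$. As
$|d|\le t$, this gives $p\ge t(k-1)\ge m(k-1)$, a contradiction.

Thus $p=kt$ and $m>t$. This is a repetition of height $t$ in $U$, so $t>T$. The factor
then contains at least $t/k-2$ complete listings. Two consecutive listings determine a
row, so at least $t/k-3>J$ consecutive rows recur after $t$ steps. These include a
marked row, whence $t=Jq$ with $q>10k$. Therefore at least $q/k-2>q/(2k-1)$
consecutive letters of $u$ recur at distance~$q$. This contradicts the choice of $u$
and proves the claim.

The prefix of $w$ of length $k(H+1)$ determines the original configuration at the
positions $0,\dots,N$ in the rows $0,\dots,H-1$. By~(\ref{alpha}),
$$S^{\langle k\rangle}(k(H+1))\ge P(N+1,H)\ge\alpha^{NH}.$$
Hence $\gk\ge\alpha^{N/k}$. Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Results}

\begin{theorem}\label{main}
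The growth rates $\gk$ converge, as $k\to\infty$, to the number $\alpha$ defined
in~{\rm(\ref{alpha})}. Moreover, $1.178<\alpha<1.246$.
\end{theorem}

\begin{proof}
Convergence follows from Propositions~\ref{upper} and~\ref{lower}. It remains to
estimate~$\alpha$.

\step{Lower bound}
Consider the admissible configurations in which $W_x[\tau]=R$ whenever
$x\equiv\tau\pmod{11}$. Every eleventh strand moves right at all times. A repetition
would have $t\ge5$, so one of these strands would start in $[a-t,a+t]$. It would
either belong to the block and not return, or violate Lemma~\ref{basic}(a). So all
these configurations are valid.

In each row there are nine positions between consecutive prescribed factors $RL$.
Number them $1,\dots,9$, and describe their contents by the set $E$ of the positions
of~$I$. There are nine possible sets. In the next row the nine positions are shifted
by one. A set $E'$ may follow $E$ exactly when $E$ and $E'+1$ are disjoint and the
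elements of their union, in increasing order, split into consecutive pairs with
differences 1 or~3. Indeed, the crossings of the two rows coincide precisely between
the members of such a pair, and two adjacent coincidences are forbidden. Different
groups of nine positions do not interact. The transitions are as follows.

\begin{center}
\small
\begin{tabular}{|c|c|l|c|c|}
\hline
no. & $E$ & followed by & weight & sum of the following weights\\
\hline\hline
1 & 1 & 1, 2, 6, 8, 9 & 31 & 189\\
2 & 3 & 1, 2, 3, 6, 8, 9 & 37 & 226\\
3 & 5 & 1, 2, 3, 4, 8, 9 & 37 & 227\\
4 & 7 & 2, 3, 4, 5, 6, 7 & 36 & 219\\
5 & 9 & 3, 4, 5, 6, 7, 9 & 38 & 231\\
6 & 1, 4, 7 & 1, 3, 4, 5, 6, 7 & 35 & 213\\
7 & 1, 4, 9 & 3, 4, 5, 6, 7, 8 & 36 & 219\\
8 & 1, 6, 9 & 1, 2, 6, 7, 8, 9 & 37 & 225\\
9 & 3, 6, 9 & 1, 2, 4, 5, 6, 7, 8, 9 & 49 & 299\\
\hline
\end{tabular}
\end{center}

Every set may follow itself, so every finite path extends in both directions. Each
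sum exceeds $6.07$ times the corresponding weight. Hence
$\alpha\ge6.07^{1/11}>1.178$.

\step{Upper bound}
We use the trace method of Calkin and Wilf~\cite{CW}. Let $A_n$ be the $0$--$1$ matrix
indicating which rows of width $n$ may follow each other under the admissibility
constraints. It is symmetric. By~(\ref{alpha}) its spectral radius is at least
$\alpha^n$, so $\alpha^{4n}\le\operatorname{tr}A_n^4$. This trace counts sequences of
$n$ cyclic words of length 4 without $II$, each a successor of the previous one. Up to
rotation and reversal there are fifteen such words. We list them with weights and with
their successors, counted with multiplicity.

\begin{center}
\small
\begin{tabular}{|c|r|l|}
\hline
word & weight & successors\\
\hline\hline
$LRLR$ & 1000 & $LRLR$, $2\times ILRL$, $ILIL$\\
$ILRL$ & 512 & $LRRR$, $2\times ILRR$, $ILIR$\\
$ILIL$ & 377 & $RRRR$, $2\times IRRR$, $IRIR$\\
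$LRRR$ & 275 & $LLLR$, $ILLL$\\
$ILRR$ & 291 & $LLRR$, $ILLR$\\
$ILIR$ & 375 & $LRRR$, $IRLR$\\
$RRRR$ & 144 & $LLLL$\\
$LLLL$ & 345 & $2\times IRIR$\\
$IRRR$ & 174 & $LLLR$\\
$IRIR$ & 415 & $LRLR$\\
$LLLR$ & 417 & $IRLR$, $ILIR$\\
$ILLL$ & 245 & $IRRR$, $IRIR$\\
$LLRR$ & 318 & $2\times ILLR$\\
$ILLR$ & 382 & $ILRR$, $IRLR$\\
$IRLR$ & 628 & $LRLR$, $ILRL$\\
\hline
\end{tabular}
\end{center}

In each line the total weight of the successors is at most $2.41$ times the weight of
the word. So $\operatorname{tr}A_n^4=O(2.41^n)$, and $\alpha\le2.41^{1/4}<1.246$.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} proves the convergence conjectured in~\cite{SG} and identifies the
limit. In particular, for every sufficiently large $k$ there are more than $1.178^n$
Dejean words of each length~$n$. Our estimates agree with the predicted value $1.242$,
but they do not establish these digits. The numerical estimate $1.2421$ of~\cite{GS}
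concerns the growth rate of all admissible configurations, which is an upper bound
for~$\alpha$. A sharper lower bound requires a quantitative estimate of the effect of
repetitions of height at least~$5$. Also, our construction needs $k$ to be very large,
so it gives no information on the even alphabet sizes from $12$ to $26$ left open
in~\cite{CMR}.

\begin{thebibliography}{99}

\bibitem{CW} N.~J. Calkin, H.~S. Wilf, The number of independent sets in a grid graph,
SIAM J. Discrete Math. 11 (1998) 54--60.

\bibitem{Carpi} A.~Carpi, On Dejean's conjecture over large alphabets, Theoret.
Comput. Sci. 385 (2007) 137--151.

\bibitem{CMR} J.~D. Currie, L.~Mol, N.~Rampersad, The number of threshold words on $n$
letters grows exponentially for every $n\ge27$, J. Integer Seq. 23 (2020), Article
20.3.1.

\bibitem{CR} J.~D. Currie, N.~Rampersad, A proof of Dejean's conjecture, Math. Comp.
80 (2011) 1063--1070.

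\bibitem{Dej} F.~Dejean, Sur un th\'eor\`eme de Thue, J. Combin. Theory Ser. A 13
(1972) 90--99.

\bibitem{GS} I.~A. Gorbunova, A.~M. Shur, On Pansiot words avoiding 3-repetitions,
in: Proc. WORDS 2011, arXiv:1108.3630.

\bibitem{KR} R.~Kolpakov, M.~Rao, On the number of Dejean words over alphabets of 5,
6, 7, 8, 9 and 10 letters, Theoret. Comput. Sci. 412 (2011), arXiv:1105.3116.

\bibitem{Ochem} P.~Ochem, A generator of morphisms for infinite words, RAIRO Theor.
Inform. Appl. 40 (2006) 427--441.

\bibitem{Pans} J.-J. Pansiot, \`A propos d'une conjecture de F.~Dejean sur les
r\'ep\'etitions dans les mots, Discrete Appl. Math. 7 (1984) 297--311.

\bibitem{Rao} M.~Rao, Last cases of Dejean's conjecture, Theoret. Comput. Sci. 412
(2011) 3010--3018.

\bibitem{SG} A.~M. Shur, I.~A. Gorbunova, On the growth rates of complexity of
threshold languages, RAIRO Theor. Inform. Appl. 44 (2010) 175--192.

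\bibitem{Tunev} I.~N. Tunev, On circular threshold words and other stronger versions
of Dejean's conjecture (in Russian), arXiv:2512.24581.

\bibitem{TS} I.~N. Tunev, A.~M. Shur, On two stronger versions of Dejean's conjecture,
in: Mathematical Foundations of Computer Science 2012, Springer, 2012.

\end{thebibliography}

\end{document}
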